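\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}_0}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{\bf Cauchy Problem for a One-dimensional Viscous Heat-conducting Real Gas with Large Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the compressible Navier--Stokes--Fourier equations on the line for a general equation of state. For the ideal polytropic gas, Jiang and Li--Liang proved that large solutions stay uniformly bounded and return to equilibrium. For general equations of state this was known for small perturbations. We prove global existence, time-independent upper and lower bounds on the volume and the temperature, and convergence as $t\to\infty$, for arbitrarily large $H^1$ perturbations of a thermodynamically stable state. The pressure need not be monotone in the volume or affine in the temperature, and the internal energy may grow like an arbitrarily high power of the temperature. The heat conductivity need not grow with the temperature, and no upper bound on it is required. We also determine when the limit is the constant state and when a second phase can persist. The proof combines Kanel's technique, applied to the temperature, with a volume-weighted average of the stress and a maximal regularity estimate that uses no derivative of the volume.

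\bigbreak
\noindent{\bf Keywords}: Compressible Navier--Stokes equations; Real gas; Non-monotone pressure; Large initial data; Uniform bounds; Large-time behavior.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider a viscous heat-conducting gas that fills the whole line. In Lagrangian coordinates its motion is described by
\begin{equation}\label{NS}
\begin{cases}
v_t-u_x=0,\\[1mm]
u_t=\sigma_x,\qquad \sigma:=\dfrac{\mu u_x}{v}-p,\\[2mm]
e_t=\sigma u_x+\Big(\dfrac{\kappa\theta_x}{v}\Big)_x,\\[2mm]
(v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0)(x)\to(1,0,1)\quad\text{as }|x|\to\infty.
\end{cases}
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the temperature $\theta>0$. The pressure $p(v,\theta)$, the internal energy $e(v,\theta)$, the viscosity $\mu(v)$ and the heat conductivity $\kappa(v,\theta)$ are smooth functions of $v,\theta>0$ with
\begin{equation}\label{Gibbs}
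e_v=\theta p_\theta-p,\qquad e_\theta>0,\qquad \mu>0,\qquad\kappa>0.
\end{equation}
The third equation of \eqref{NS} is then equivalent to
\begin{equation}\label{temp}
e_\theta\theta_t+\theta p_\theta u_x=\frac{\mu u_x^2}{v}+\Big(\frac{\kappa\theta_x}{v}\Big)_x.
\end{equation}

The theory of large solutions began with the work of Kanel' \cite{Kanel} on the isentropic model. For the full system, what is known depends on the equation of state and on the domain.
\begin{itemize}
\item For the ideal polytropic gas with constant transport coefficients, global existence is due to Kazhikhov and Shelukhin \cite{KS} on an interval and to Kazhikhov on the line, see \cite{AKM}. On the line, Jiang \cite{Jiang99} bounded the volume uniformly in time. Li and Liang \cite{LL} did the same for the temperature and obtained asymptotic stability.

\item For real gases and thermoviscoelastic solids on a bounded interval, Dafermos and Hsiao \cite{DH}, Kawohl \cite{Kawohl} and Jiang \cite{Jiang94} constructed global solutions under growth conditions that link $e$, $p$ and $\kappa$. Ducomet and Zlotnik \cite{DZ} proved stabilization for non-monotone pressures of the form $p_0(v)+p_1(v)\theta$. For the radiative gas on an interval, constant conductivity is allowed in \cite{QY,ZZ}.

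\item For the radiative and reactive gas on the line, Liao and Zhao \cite{LZ} obtained uniform bounds and stability when $\kappa=\kappa_1+\kappa_2v\theta^b$ with $b>11/3$. Liao \cite{Liao} later improved this result. For a general equation of state, Zhao and Zhu \cite{ZhaoZhu} recently proved global existence and stability for small $H^1$ perturbations.
\end{itemize}

This leaves the following question. Does the large-data theory of the Cauchy problem \eqref{NS} hold for a general real gas, with no explicit formula for the pressure and no help from a growing conductivity? We answer it affirmatively, under structural conditions which say that the far field is a stable phase and that the pressure is dominated by the energy. To our knowledge this is the first large-data stability theorem for \eqref{NS} with a general equation of state. It includes fluids that can change phase.

Section 2 contains the assumptions, the two theorems and the tools we quote. Section 3 establishes the uniform bounds and global existence. Section 4 treats the large-time behavior.

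\medskip
\noindent\emph{Notations.} We write $\|\cdot\|_q$ for the norm of $L^q(\R)$ and $\|\cdot\|=\|\cdot\|_2$. Integrals without limits are taken over $\R$, and $z_+=\max\{z,0\}$. The letters $c$ and $C$ denote positive constants that depend only on the constitutive functions and on an upper bound for the quantities in \eqref{data} below. Any further dependence is displayed. We write $A\sim B$ if $cB\le A\le CB$.

\section{Preliminaries and Main Results}

\subsection{Constitutive Assumptions}

Put $\bar p=p(1,1)$. The available energy relative to the far field is
\begin{equation}\label{eta}
\eta(v,\theta)=\int_1^v\big(\bar p-p(w,1)\big)\dd w+\int_1^\theta\Big(1-\frac1\tau\Big)e_\theta(v,\tau)\dd\tau.
\end{equation}
Since $e_{\theta v}=\theta p_{\theta\theta}$ by \eqref{Gibbs}, we have
\begin{equation}\label{deta}
\eta_v=\bar p-p+(\theta-1)p_\theta,\qquad \eta_\theta=(1-\theta^{-1})e_\theta.
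\end{equation}
We assume that the following conditions hold for some $K\ge1$ and $\delta\in(0,\frac12)$.
\begin{itemize}
\item[(A1)] \emph{Stability of the far field.} We have $p_v(1,1)<0$, and $\eta(v,1)>0$ for $v\ne1$. For $|\theta-1|\le\delta$,
\[
p\ge\bar p+\delta\quad\text{if }v\le\delta,\qquad p\le\bar p-\delta\quad\text{if }v\ge1/\delta.
\]
\item[(A2)] \emph{The energy dominates the pressure.} We have $p\ge-K$ and $vp\le K(1+\eta)$ everywhere, $p\le K$ for $v\ge1$, $\theta\le2$, and
\begin{equation}\label{A2}
p(w,2\theta)\le K\Big(\frac1v+\frac1w\Big)\big(1+\eta(v,\theta)\big)\qquad\text{for }v,w,\theta\ge1.
\end{equation}
\item[(A3)] \emph{Specific heat.} For every compact interval $I\subset(0,\infty)$ there is $K_I$ such that, for $v\in I$,
\begin{align*}
&K_I^{-1}(\theta+\eta)\le\theta e_\theta\le K_I(1+\eta),\qquad |p_\theta|\le K_Ie_\theta&&\text{if }\theta\ge1,\\
&p\le K_I,\qquad \theta p_\theta^2\le K_Ie_\theta&&\text{if }\theta\le1.
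\end{align*}
\item[(A4)] \emph{Transport coefficients.} We have $K^{-1}\le\mu\le K$, and $\kappa\ge K^{-1}\min\{1,v\}$ for $\theta\ge\frac12$.
\end{itemize}
The positivity of $\eta(\cdot,1)$ means that the far field lies outside the coexistence region given by Maxwell's rule. No sign is imposed on $p_v$ away from $(1,1)$, or on $p_\theta$ anywhere.

We measure high temperatures by the nondecreasing function
\[
E(\theta):=1+\eta\big(1,\max\{\theta,1\}\big).
\]

\begin{Lemma}\label{L:eta}
For every $\epsilon\in(0,\frac12]$,
\begin{equation}\label{coer}
\eta\ge c(\epsilon)(1+v)\qquad\text{if }\max\{|v-1|,|\theta-1|\}\ge\epsilon.
\end{equation}
For all $v,\theta>0$,
\begin{equation}\label{pdev}
|v-1|+v|p-\bar p|\le C(\sqrt\eta+\eta).
\end{equation}
If $v$ stays in a compact interval $I\subset(0,\infty)$, then, with constants depending on $I$, we have $\theta+|p|\le CE(\theta)$ for all $\theta>0$, and
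\begin{equation}\label{E}
1+\eta\sim\theta e_\theta\sim E(\theta)\sim E(2\theta),\qquad\theta|p_\theta|\le CE(\theta)\qquad\text{for }\theta\ge1.
\end{equation}
Moreover $e_\theta\sim E'(\theta)$ for $\theta\ge2$.
\end{Lemma}

\begin{proof}
By (A1), the first term of \eqref{eta} is positive for $v\neq1$, decreases on $(0,\delta]$, and has slope at least $\delta$ on $[1/\delta,\infty)$. The second term is nonnegative and increases strictly as $\theta$ moves away from $1$. This gives \eqref{coer}. Near $(1,1)$ we have $\eta\sim(v-1)^2+(\theta-1)^2$, which gives \eqref{pdev} there. Elsewhere \eqref{pdev} follows from (A2) and \eqref{coer}.

We may assume $1\in I$. For $v\in I$ and $\theta\ge1$, \eqref{deta}, (A2) and (A3) yield $|\eta_v|+\theta|\eta_\theta|\le C(1+\eta)$. Hence $1+\eta\sim E(\theta)\sim E(2\theta)$. The remaining assertions now follow from (A2), (A3) and $E'=(1-\theta^{-1})e_\theta(1,\theta)$.
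\end{proof}

\subsection{Statement of the Results}

The initial data are assumed to satisfy
\begin{equation}\label{ic}
(v_0-1,u_0,\theta_0-1)\in H^1(\R),\qquad\inf v_0>0,\qquad\inf\theta_0>0.
\end{equation}
Our uniform estimates involve the data only through
\begin{equation}\label{data}
\E:=\int\Big(\eta(v_0,\theta_0)+\frac{u_0^2}2\Big)\dd x,\qquad\|u_{0x}\|,\qquad
\big\|(v_0,v_0^{-1},\theta_0,\theta_0^{-1})\big\|_\infty.
\end{equation}
We look for solutions in
\begin{multline*}
X(0,T)=\big\{(v,u,\theta):\ (v-1,u,\theta-1)\in C([0,T];H^1),\\
(u_x,\theta_x)\in L^2(0,T;H^1),\ \inf v>0,\ \inf\theta>0\big\}.
\end{multline*}
Local solvability is standard and follows by iteration on the linearized equations, see \cite{AKM}. For general $p$ and $e$ the iteration is written out in \cite[Section 2]{ZhaoZhu}, and the linear theory given there also allows variable $\mu$ and $\kappa$.

\begin{Lemma}\label{L:local}
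Under \eqref{Gibbs} and \eqref{ic}, problem \eqref{NS} has a unique solution in $X(0,t_0)$. The time $t_0>0$ depends only on an upper bound for the $H^1$ norm in \eqref{ic} and on positive lower bounds for $v_0$ and $\theta_0$.
\end{Lemma}

Our first result gives global existence and uniform bounds.

\begin{Theorem}\label{T1}
Assume \eqref{Gibbs} and (A1)--(A4). For all initial data satisfying \eqref{ic}, problem \eqref{NS} has a unique solution that belongs to $X(0,T)$ for every $T>0$. It satisfies
\begin{equation}\label{bounds}
C^{-1}\le v(t,x)\le C,\qquad C^{-1}\le\theta(t,x)\le C\qquad\text{for all }t\ge0,\ x\in\R,
\end{equation}
and
\begin{equation}\label{L2}
\sup_{t\ge0}\|(v-1,u,\theta-1)(t)\|^2+\int_0^\infty\|(u_x,\theta_x)(t)\|^2\dd t\le C.
\end{equation}
\end{Theorem}

The large-time behavior is governed by the far-field isotherm
\[
\pi(v):=p(v,1)-\bar p.
\]

\begin{Theorem}\label{T2}
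Every solution given by Theorem \ref{T1} satisfies
\begin{equation}\label{conv}
\|(u,\theta-1)(t)\|_\infty\to0\qquad\text{as }t\to\infty.
\end{equation}
The volume behaves as follows.
\begin{itemize}
\item[(i)] If $1$ is the only zero of $\pi$, then $\|v(t)-1\|_\infty\to0$.
\item[(ii)] If $\pi$ vanishes on no interval, then for every $x$ the limit $\lim_{t\to\infty}v(t,x)$ exists and is a zero of $\pi$.
\item[(iii)] If $(w-1)\pi(w)>0$ for some $w$, then there are smooth data with arbitrarily small $\E$ for which $\inf_{t\ge0}|v(t,0)-1|>0$.
\end{itemize}
\end{Theorem}

In particular, when the zeros of $\pi$ are simple, the constant state attracts all solutions if and only if $1$ is the only zero.

\begin{Remark}
The hypotheses are easy to check for the family
\[
p=\frac{R_g\theta}{v}+p_0(v)+\frac{a_r\theta^n}{n-1},\qquad
e=e_1(\theta)-\int_1^vp_0(w)\dd w+a_rv\theta^n.
\]
Here $R_g>0$, $a_r\ge0$, $n>1$, the function $p_0$ is bounded, and $e_1'$ lies between two positive constants. If (A1) holds, then $1+\eta\ge c(1+v+\theta+a_rv\theta^n)$. The reverse inequality holds for $\theta\ge1$, locally in $v$. Conditions (A2) and (A3) follow at once. We mention two cases.
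\begin{itemize}
\item The radiative gas corresponds to $p_0=0$ and $n=4$. Condition (A1) always holds, and case (i) applies. Any $\kappa\ge c>0$ is admissible, for instance $\kappa_1+\kappa_2v\theta^b$ with $\kappa_1>0$, $\kappa_2\ge0$ and any $b$.
\item The van der Waals fluid with covolume $b_0$ corresponds to $a_r=0$ and $p_0=-a_0/(v+b_0)^2$, where $v+b_0$ is the physical specific volume. Condition (A1) holds for every far field with $p_v<0$ outside the closed coexistence region. Condition (A4) allows any physical conductivity that is bounded below. It requires the physical viscosity to be comparable to $(v+b_0)/v$, so that it diverges at close packing.
\end{itemize}
\end{Remark}

\begin{Remark}
The theorems do not cover temperature-dependent viscosity, or a hard core combined with bounded physical viscosity. We have also not included the reactant considered in \cite{LZ,Liao}.
\end{Remark}

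\subsection{Two Parabolic Lemmas}

The first lemma is a maximal regularity estimate whose constant does not depend on the smoothness of the coefficient.

\begin{Lemma}[cf. \cite{Lamberton}]\label{L:MR}
Let $a=a(x)$ be measurable with $0<a_1\le a\le a_2$, and let $J=[s,t]$ have length at most $2$. Suppose that $Z\in H^1(J;L^2)\cap L^2(J;H^2)$, $Z(s)=0$ and $Z_t-aZ_{xx}=\varphi\in L^4(J\times\R)$. Then
\[
\|Z_{xx}\|_{L^4(J\times\R)}\le C_*\|\varphi\|_{L^4(J\times\R)},\qquad C_*=C_*(a_1,a_2).
\]
\end{Lemma}

\begin{proof}
Lamberton's theorem \cite{Lamberton} reads as follows. Let $\mathcal A$ generate a bounded analytic semigroup on $L^2$ of a $\sigma$-finite measure space, and let this semigroup be contractive in $L^q$ for all $1\le q\le\infty$. Then $\varphi\mapsto\mathcal A\int_0^te^{(t-\tau)\mathcal A}\varphi(\tau)\dd\tau$ is bounded on $L^q(0,T;L^q)$ for $1<q<\infty$.

The operator $a\partial_x^2$ with domain $H^2$ is self-adjoint on $L^2(\R,\mathrm dx/a)$ and is associated with the Dirichlet form $\int z_x^2\dd x$. Its semigroup is symmetric and Markovian, so the theorem applies with $q=4$ and $T=2$. For any sequence of such coefficients, the theorem also applies to the direct sum of the operators on $\mathbb N\times\R$. Hence the norm in $L^4(0,2;L^4(\mathrm dx/a))$ is bounded independently of $a$, and the lemma follows.
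\end{proof}

The second lemma is the level-set argument of De Giorgi and Stampacchia. For a time interval $J$, put $Q(z)=\sup_J\|z\|^2+\int_J\|z_x\|^2\dd t$. From $\|z\|_\infty^2\le2\|z\|\|z_x\|$ we get
\begin{equation}\label{L6}
\int_J\|z\|_6^6\dd t\le4\sup_J\|z\|^4\int_J\|z_x\|^2\dd t\le4Q(z)^3.
\end{equation}

\begin{Lemma}[cf. \cite{Stampacchia}]\label{L:DG}
Let $z\in C(J;H^1)$ and $k_0>0$, and let $m(k)$ be the measure of $\{z>k\}\subset J\times\R$. If
\begin{equation}\label{DGh}
Q\big((z-k)_+\big)\le\Lambda\,m(k)^{2/3}\qquad\text{for all }k\ge k_0,
\end{equation}
then $z\le k_0+8\Lambda^{1/2}m(k_0)^{1/6}$ on $J\times\R$.
\end{Lemma}

\begin{proof}
By \eqref{L6}, $(l-k)^6m(l)\le4\Lambda^3m(k)^2$ for $l>k\ge k_0$. We may assume $m(k_0)>0$. Let $d=8\Lambda^{1/2}m(k_0)^{1/6}$ and $k_j=k_0+d(1-2^{-j})$. Induction gives $m(k_j)\le2^{-6j}m(k_0)$. Hence $m(k_0+d)=0$.
\end{proof}

\subsection{Difficulties and Ideas of the Proof}

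Two steps of the ideal gas theory depend on the formulas $p=R_g\theta/v$ and $e=c_v\theta$.
\begin{itemize}
\item The bounds on $v$ come from Kazhikhov's explicit representation, localized by Jiang \cite{Jiang99}. For a general pressure the equation for $v$ along a particle path cannot be solved, and the mass average of $p$ is not controlled by the energy.
\item The bound on $\theta$ comes from energy estimates adapted to $e=c_v\theta$. When $e$ depends on $v$ and grows fast in $\theta$, these estimates produce $v_x$ and high powers of $\theta$. Such terms are usually absorbed by a growing conductivity. If $p_v$ changes sign, $v_x$ is not even damped.
\end{itemize}

For the first point, we average the stress with respect to volume, as in \cite{KS}, but with a smooth cut-off on a long mass interval. This shows that $\sigma$ equals $-\bar p$ up to a small error and the time derivative of a bounded function. Kanel's technique \cite{Kanel}, applied to $\ln\theta$, then bounds the effect of temperature fluctuations by the entropy production.

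For the second point, we show that $v$ has a modulus of continuity in time that is uniform in $x$. We can therefore freeze the viscous coefficient and use Lemma \ref{L:MR} to bound $u_x$ by the pressure in $L^4$. Maximal regularity was used for such an $L^4$ bound in thermoviscoelasticity by Winkler \cite{Winkler}. Here it matters that the estimate does not involve $v_x$. The temperature estimate then closes on time intervals of unit length, with the same constant on each.

\section{Global Existence and Uniform Bounds}

In this section $(v,u,\theta)\in X(0,T)$ solves \eqref{NS}. The constants $c$ and $C$ do not depend on $T$.

\subsection{Bounds on the Specific Volume}

We begin with the entropy estimate and its first consequence.

\begin{Lemma}\label{L:basic}
For $0\le t\le T$,
\begin{equation}\label{basic}
\int\Big(\eta+\frac{u^2}2\Big)\dd x+\int_0^t\D\dd\tau=\E,\qquad
\D:=\int\Big(\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}\Big)\dd x.
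\end{equation}
Moreover, for $\epsilon\in(0,\frac12]$,
\begin{equation}\label{bad}
\|\theta(t)-1\|_\infty\ge\epsilon\quad\Longrightarrow\quad\D(t)\ge c(\epsilon).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{NS}, \eqref{temp} and \eqref{deta},
\[
\Big(\eta+\frac{u^2}2\Big)_t+\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}
=\Big[(\sigma+\bar p)u+\Big(1-\frac1\theta\Big)\frac{\kappa\theta_x}v\Big]_x,
\]
which gives \eqref{basic}.

Suppose that $\theta(t,\cdot)$ takes two values $\theta_2>\theta_1\ge\frac12$, and let $S=\{x:\theta_1<\theta(t,x)<\theta_2\}$. By the Cauchy--Schwarz inequality and (A4),
\begin{equation}\label{Kanel}
\Big(\ln\frac{\theta_2}{\theta_1}\Big)^2\le\Big(\int_S\frac{|\theta_x|}\theta\dd x\Big)^2\le K\D(t)\int_S(1+v)\dd x.
\end{equation}
If $\|\theta(t)-1\|_\infty\ge\epsilon$, we can take $(\theta_1,\theta_2)=(1+\frac\epsilon2,1+\epsilon)$ or $(1-\epsilon,1-\frac\epsilon2)$, because $\theta\to1$ at infinity. Then $\int_S(1+v)\dd x\le C(\epsilon)\E$ by \eqref{coer}, and \eqref{bad} follows.
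\end{proof}

The next lemma replaces the representation formula. Let
\[
g(v):=\int_1^v\frac{\mu(w)}w\dd w,\qquad\text{so that}\qquad g(v)_t=\sigma+p.
\]
By (A4), $g$ is an increasing bijection from $(0,\infty)$ onto $\R$.

\begin{Lemma}\label{L:stress}
There is $C_0$, depending only on the constitutive functions, with the following property. For every $L\ge\max\{1,C_0\E\}$ there are functions $B$ and $R$ such that, for every $x$ and almost every $t$,
\begin{equation}\label{ODE}
\big(g(v)+B\big)_t=p-\bar p+R.
\end{equation}
They satisfy
\begin{equation}\label{BR}
|R|\le C\sqrt{\E/L},\qquad |B|\le C\sqrt{\E L},\qquad |B|\le L\|u(t)\|_\infty+C\sqrt{\E/L}.
\end{equation}
\end{Lemma}

\begin{proof}
Fix a nonnegative $\omega_0\in C_c^\infty(0,1)$ with integral $1$. For given $x$, put $\omega(y)=\omega_0((y-x)/L)$ and
\[
\ell(t)=\int\omega v\dd y,\qquad W(t,y)=\int_y^\infty\omega v\dd z,\qquad
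N(t)=\int\omega\Big(\int_1^v\mu(w)\dd w\Big)\dd y.
\]
By \eqref{pdev} and \eqref{basic}, for $L\ge\E$,
\begin{equation}\label{avg}
|\ell-L|+|N|+\int\omega v|p-\bar p|\dd y\le C\sqrt{\E L}.
\end{equation}
In particular $\ell\ge L/2$ if $C_0$ is large. Define
\[
B=\frac1\ell\Big(\int_x^{x+L}Wu\dd y-N\Big).
\]
Since $0\le W\le\ell$ and $L\ge1$, both bounds on $B$ hold.

We have $W(t,x)=\ell$, $W(t,x+L)=0$ and $N'=\int\omega\mu u_y\dd y$. Multiplying $u_t=(\sigma+\bar p)_y$ by $W$ and integrating by parts, we obtain
\[
(\ell B)_t=-\ell\big(\sigma(t,x)+\bar p\big)-\int\omega v(p-\bar p)\dd y+\int_x^{x+L}W_tu\dd y.
\]
This is \eqref{ODE} with
\[
R=\frac1\ell\Big(\int_x^{x+L}W_tu\dd y-\ell'B-\int\omega v(p-\bar p)\dd y\Big).
\]
From $v_t=u_y$ we get $\ell'=-\int\omega'u\dd y$ and $W_t=-\omega u-\int_y^\infty\omega'u\dd z$. Since $\int|\omega'u|\dd y\le C\sqrt{\E/L}$, the first two terms in the bracket are bounded by $C\E$. Together with \eqref{avg}, this gives the bound on $R$.
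\end{proof}

\begin{Lemma}\label{L:v}
We have $c\le v\le C$ on $[0,T]\times\R$.
\end{Lemma}

\begin{proof}
Fix $L$ so large that $|R|\le\delta$. Then $|B|\le C$.

\emph{Lower bound.} Suppose that $v(t,x)\le\delta$. If $\|\theta(t)-1\|_\infty<\delta$, the right-hand side of \eqref{ODE} is nonnegative by (A1). Otherwise it is at least $-C\ge-C\D(t)$, by (A2) and \eqref{bad}.

Now let $v(t,x)<\delta$. Let $s$ be the last time before $t$ at which $v(s,x)=\delta$, or $s=0$ if there is none. Integrating \eqref{ODE} over $(s,t)$ gives
\[
g(v(t,x))\ge g\big(\min\{\delta,\inf v_0\}\big)-C-C\E.
\]
Hence $v\ge c$.

\emph{Upper bound.} Let $M(t)=\sup_{[0,t]\times\R}v$. We claim that
\begin{equation}\label{claim}
v\,(p-\bar p+R)\le CM(t)\D(t)\qquad\text{wherever }v\ge1/\delta.
\end{equation}
Let $w\ge1/\delta$ and $\theta_*$ be the values of $v$ and $\theta$ at $(t,x)$. If $\|\theta(t)-1\|_\infty<\delta$, the left-hand side is nonpositive by (A1). Otherwise $\D(t)\ge c$, and it suffices to show that $wp(w,\theta_*)\le CM\D$. This is clear if $p(w,\theta_*)\le0$. It is also clear if $\theta_*\le4$, since then $p(w,\theta_*)\le C$ by (A2).

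In the remaining case, let $S=\{y:\theta_*/2<\theta(t,y)<\theta_*\}$. On $S$ we have $\eta\ge c$ by \eqref{coer}. At a point of $S$ where $v\ge1$, \eqref{A2} and the monotonicity of $\eta$ in $\theta$ give
\[
(1+v)\,wp(w,\theta_*)\le2K(w+v)\big(1+\eta(v,\theta_*/2)\big)\le CM\eta(v,\theta).
\]
At a point of $S$ where $c\le v<1$, the same final bound follows from \eqref{A2} with $v$ replaced by $1$, together with \eqref{E}. Integrating over $S$, we find
\[
wp(w,\theta_*)\int_S(1+v)\dd y\le CM\E.
\]
By \eqref{Kanel}, $\D\int_S(1+v)\dd y\ge c$. This proves \eqref{claim}.

Put $\Gamma(v)=e^{Kg(v)}$. Since $K\mu\ge1$, the function $\Gamma(v)/v$ is nondecreasing. Thus \eqref{ODE} and \eqref{claim} give, wherever $v\ge1/\delta$,
\[
\big(\Gamma(v)e^{KB}\big)_t\le C\,\frac{\Gamma(v)}vM\D\le C\,\Gamma(M)\D.
\]
We integrate from the last time at which $v=1/\delta$, or from $0$, and take the supremum. The result is
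\[
\Gamma(M(t))\le C+C\int_0^t\Gamma(M)\D\dd\tau.
\]
Gronwall's inequality and \eqref{basic} yield $M\le C$.
\end{proof}

\subsection{Bounds on the Temperature}

From now on all the estimates of Lemma \ref{L:eta} hold along the solution. We write $E=E(\theta)$.

\begin{Lemma}\label{L:mod}
We have
\begin{equation}\label{Emax}
\|E(t)\|_\infty+\|u_x(t)\|+\|(p-\bar p)(t)\|\le C\big(1+\D(t)\big).
\end{equation}
For $0\le s\le t\le T$ and $\rho=\int_s^t(1+\D)\dd\tau$,
\begin{equation}\label{mod}
\|v(t)-v(s)\|_\infty\le C(\sqrt\rho+\rho).
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $\theta_*=\sup_x\theta(t,x)>4$. On $S=\{\theta_*/2<\theta<\theta_*\}$ we have $\eta\ge cE(\theta_*)$ by \eqref{coer} and \eqref{E}. Thus $|S|\le C/E(\theta_*)$, and \eqref{Kanel} gives $E(\theta_*)\le C\D$. This proves the bound on $\|E\|_\infty$. Next, $\|u_x\|^2\le C\|\theta\|_\infty\D\le C(1+\D)^2$. Finally, \eqref{pdev} and $|p|\le CE$ imply
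\begin{equation}\label{p2}
(p-\bar p)^2\le CE\eta.
\end{equation}
This completes the proof of \eqref{Emax}.

Let $Z=\int_s^t(\sigma+\bar p)\dd\tau$. Then $\|Z\|\le C\rho$ by \eqref{Emax}, and $\|Z_x\|=\|u(t)-u(s)\|\le C$. Hence $\|Z\|_\infty\le C\sqrt\rho$. Since
\[
g(v(t))-g(v(s))=Z+\int_s^t(p-\bar p)\dd\tau
\]
and $\|p-\bar p\|_\infty\le C(1+\D)$, we obtain \eqref{mod}.
\end{proof}

We can now estimate the velocity gradient by the pressure.

\begin{Lemma}\label{L:L4}
For $0\le s\le t\le\min\{s+2,T\}$,
\begin{equation}\label{L4}
\int_s^t\|u_x\|_4^4\dd\tau\le C\|u_x(s)\|^4+C\int_s^t\|p-\bar p\|_4^4\dd\tau.
\end{equation}
\end{Lemma}

\begin{proof}
Let $h$ solve $h_t=h_{xx}$ with $h(s)=u(s)$. Then
\[
\int_s^t\|h_x\|_4^4\dd\tau\le2\int_s^t\|h_x\|^3\|h_{xx}\|\dd\tau\le C\|u_x(s)\|^4.
\]
Put $a=\mu(v)/v$ and $Z(\tau)=\int_s^\tau(\sigma+\bar p-h_x)\dd\tau'$. Then $Z_x=u-h$, $Z(s)=0$, and
\[
Z_t-aZ_{xx}=\varphi:=(a-1)h_x-(p-\bar p).
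\]
Both $Z_{xx}$ and $\varphi$ belong to $L^2\cap L^4$ on $(s,t)\times\R$, since the solution lies in $X(0,T)$.

By Lemma \ref{L:v}, $c\le a\le C$. Let $C_*$ be the corresponding constant of Lemma \ref{L:MR}. We have $\int_s^t(1+\D)\dd\tau\le2+\E$. By \eqref{mod}, there is therefore a partition $s=\tau_0<\dots<\tau_{j_*}=t$ with $j_*\le C$ such that
\[
\|a(\tau)-a(\tau_j)\|_\infty\le\frac1{2C_*}\qquad\text{for }\tau_j\le\tau\le\tau_{j+1}.
\]
Let $Y_j=\|Z_{xx}\|_{L^4((s,\tau_j)\times\R)}$. We apply Lemma \ref{L:MR} on the whole interval $[s,\tau_{j+1}]$ to
\[
Z_t-a(\tau_j)Z_{xx}=\varphi+\big(a-a(\tau_j)\big)Z_{xx}.
\]
This gives
\[
Y_{j+1}\le C_*\|\varphi\|_{L^4((s,t)\times\R)}+CY_j+\tfrac12Y_{j+1}.
\]
Since $Y_0=0$ and $j_*\le C$, we get $Y_{j_*}\le C\|\varphi\|_{L^4((s,t)\times\R)}$. As $u_x=Z_{xx}+h_x$, this proves \eqref{L4}.
\end{proof}

To use \eqref{temp} without producing $v_x$, we multiply it by functions of $\theta$ alone. Let $f$ be locally Lipschitz, nondecreasing, and zero near $\theta=1$. Put
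\[
F(v,\theta)=\int_1^\theta f(\tau)e_\theta(v,\tau)\dd\tau,\qquad
H(v,\theta)=\int_1^\theta\big(\tau f(\tau)\big)'p_\theta(v,\tau)\dd\tau.
\]
Since $e_{\theta v}=\theta p_{\theta\theta}$, integration by parts gives $F_v=\theta fp_\theta-H$. Hence \eqref{temp} yields
\begin{equation}\label{mult}
\frac{\mathrm d}{\mathrm dt}\int F\dd x+\int f'(\theta)\frac{\kappa\theta_x^2}v\dd x
=\int\Big(f(\theta)\frac{\mu u_x^2}v-Hu_x\Big)\dd x.
\end{equation}

We also need good starting times. For every $t\in[0,T]$ there is $s\in[\max\{0,t-1\},t]$ with
\begin{equation}\label{start}
\|u_x(s)\|+\|\theta(s)\|_\infty\le C.
\end{equation}
Indeed, if $t\le1$ we take $s=0$. Otherwise we choose $s$ with $\D(s)\le\E$ and use \eqref{Emax}.

\begin{Lemma}\label{L:G}
Let $G=u_x^2+E|u_x|$. For every interval $J\subset[0,T]$ of length at most $1$,
\[
\|G\|_{L^2(J\times\R)}\le C.
\]
\end{Lemma}

\begin{proof}
Choose $s$ as in \eqref{start} for the left endpoint of $J$. Then $J\subset J':=[s,\min\{s+2,T\}]$. The set $\Omega(t)=\{x:\theta(t,x)>2\}$ has measure at most $C$ by \eqref{coer}. Put
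\[
Y(t)=1+\int_{\Omega(t)}E^3\dd x.
\]
By \eqref{p2} outside $\Omega$ and by \eqref{Emax},
\begin{equation}\label{E4}
\|p-\bar p\|_4^4+\int_\Omega E^4\dd x\le C+C\int_\Omega E^4\dd x\le C(1+\D)Y.
\end{equation}

We use \eqref{mult} with $f(\theta)=(E(\theta)^2-E(2)^2)_+$. Then $f$, $F$ and $H$ vanish for $\theta\le2$. For $\theta>2$, Lemma \ref{L:eta} gives $|p_\theta|\le Ce_\theta\sim E'$ and $0\le(\theta f)'\le CE^2$. Consequently
\[
cE^3-C\le F\le CE^3,\qquad|H|\le CE^3.
\]
The right-hand side of \eqref{mult} is thus at most $C\|u_x\|_4^4+C\int_\Omega E^4\dd x$. Integrating from $s$ and using \eqref{L4}, \eqref{start} and \eqref{E4}, we get
\[
Y(t)\le C+C\int_s^t(1+\D)Y\dd\tau,\qquad t\in J'.
\]
Gronwall's inequality gives $Y\le C$ on $J'$. By \eqref{E4} and \eqref{L4} again,
\[
\int_{J'}\Big(\|u_x\|_4^4+\int_\Omega E^4\dd x\Big)\dd t\le C.
\]
Since $\int_{\R\setminus\Omega}E^2u_x^2\dd x\le C\D$, the lemma follows.
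\end{proof}

\begin{Lemma}\label{L:theta}
We have $c\le\theta\le C$ on $[0,T]\times\R$.
\end{Lemma}

\begin{proof}
\emph{Upper bound.} Let $J=[s,t]$ have length at most $1$, let $z=\theta-1$, and let $k_0>0$ satisfy $z(s)\le k_0$. For $k\ge k_0$ we use \eqref{mult} with $f=(z-k)_+$. For $\theta\ge1$ we have $e_\theta\ge c$, $\kappa/v\ge c$ and $\theta|p_\theta|\le CE$. Hence $F\ge cf^2$ and $|H|\le CEf$. By Lemma \ref{L:G}, H\"older's inequality and \eqref{L6},
\[
Q(f)\le C\int_J\!\int Gf\dd x\dd\tau\le C\|f\|_{L^6(J\times\R)}m(k)^{1/3}\le CQ(f)^{1/2}m(k)^{1/3}.
\]
Thus \eqref{DGh} holds with $\Lambda=C$, and Lemma \ref{L:DG} gives
\begin{equation}\label{sup}
z\le k_0+Cm(k_0)^{1/6}\qquad\text{on }J\times\R.
\end{equation}
Given $t$, choose $s$ as in \eqref{start} and $k_0=\|\theta(s)\|_\infty\ge1$. Then $m(k_0)\le\int_J|\Omega|\dd\tau\le C$, and so $\theta(t)\le C$.

\emph{Lower bound.} Put $\beta=\kappa/v$. By \eqref{temp} and (A3), there is a constant $0<\lambda\le C$ such that
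\[
e_\theta\theta_t-(\beta\theta_x)_x\ge-\frac{v\theta^2p_\theta^2}{4\mu}\ge-\lambda e_\theta\theta\qquad\text{where }\theta\le1.
\]
Let $\theta_1=\min\{\frac12,\inf\theta_0\}$, and let $s$ be any time with $\theta(s)\ge\theta_1$. For $t\ge s$, the function $y=(\theta_1e^{-\lambda(t-s)}-\theta)_+$ satisfies $e_\theta y_t-(\beta y_x)_x\le0$ where $y>0$. We multiply by $y/e_\theta$ and use $(1/e_\theta)_x\in L^\infty(0,T;L^2)$. This gives
\[
\frac{\mathrm d}{\mathrm dt}\|y\|^2+c'\|y_x\|^2\le C'\|y\|^{1/2}\|y_x\|^{3/2},
\]
where $c'$ and $C'$ may depend on the solution. As $y(s)=0$, Young's and Gronwall's inequalities show that $y\equiv0$. Thus $\theta(t)\ge\theta_1e^{-\lambda(t-s)}$.

By \eqref{bad} and \eqref{basic}, the times at which $\inf_x\theta<\frac12$ form a set of measure at most $C$. Hence every $t$ is preceded by an admissible time $s$, possibly $s=0$, with $t-s\le C$. This proves $\theta\ge c$.
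\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Lemmas \ref{L:v} and \ref{L:theta} give \eqref{bounds} on $[0,T]$. On this compact range of states, $\eta\sim(v-1)^2+(\theta-1)^2$ and $\D\sim\|(u_x,\theta_x)\|^2$. So \eqref{basic} gives \eqref{L2} on $[0,T]$. It remains to bound the first derivatives. In this step $C_T$ may also depend on $T$ and on the $H^1$ norm of the data, and it stays bounded when $T$ does.

From $g(v)_t=\sigma+p$ we obtain
\[
\big(g(v)_x-u\big)_t=p_vv_x+p_\theta\theta_x.
\]
Hence $\|v_x\|\le C_T$ by Gronwall's inequality. Multiplying the momentum equation by $-u_{xx}$, we get
\[
\frac{\mathrm d}{\mathrm dt}\|u_x\|^2+c\|u_{xx}\|^2\le C\|(v_x,\theta_x)\|^2+C\|v_x\|^2\|u_x\|\|u_{xx}\|.
\]
Therefore $\|u_x\|^2+\int_0^T\|u_{xx}\|^2\dd t\le C_T$.

For the temperature we use $q=\beta\theta_x\in L^2(0,T;H^1)$. It satisfies
\[
q_t=(\beta\theta_t)_x+\beta_v(u_x\theta_x-v_x\theta_t)\quad\text{in }L^2(0,T;H^{-1}),\qquad
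e_\theta\theta_t=q_x+r,
\]
where $|r|\le CG$. Testing with $q$ gives
\[
\frac{\mathrm d}{\mathrm dt}\|q\|^2+c\|q_x\|^2\le C\|G\|^2+C\|u_x\|_\infty\|q\|^2+C\|v_x\|^2\|q\|\|q_x\|.
\]
By Lemma \ref{L:G} and Gronwall's inequality, $\|\theta_x\|\le C_T$.

The quantities that determine $t_0$ in Lemma \ref{L:local} are thus bounded on bounded time intervals. The local solution therefore extends uniquely to all $t\ge0$. Since the constants in \eqref{bounds} and \eqref{L2} do not depend on $T$, Theorem \ref{T1} follows.\hfill$\Box$

\section{Large-time Behavior}

In this section $(v,u,\theta)$ is the global solution. We have no uniform bound on $v_x$, so we obtain convergence from level sets instead of $H^1$ estimates.

\begin{Lemma}\label{L:conv}
The convergence \eqref{conv} holds.
\end{Lemma}

\begin{proof}
Let $z$ be one of the four functions $\pm u$, $\pm(\theta-1)$, and fix $\epsilon>0$. For $t\ge1$ put $d(t)=\int_{t-1}^t\D\dd\tau$, which tends to $0$. Choose $s\in[t-1,t)$ with $\D(s)\le d(t)$, and let $J=[s,t]$. By \eqref{L2} and \eqref{L6},
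\[
\|z(s)\|_\infty^4\le Cd(t),\qquad m(\epsilon)\le C\epsilon^{-6}d(t).
\]
Take $t$ so large that $z(s)\le\epsilon$ and $m(\epsilon)\le1$.

We claim that \eqref{sup} holds with $k_0=\epsilon$. For $z=\theta-1$ this was shown in Lemma \ref{L:theta}. For $z=1-\theta$ we use \eqref{mult} with $f=-(z-k)_+$. By \eqref{bounds} we have $F\ge cf^2$, $\kappa/v\ge c$ and $|H|\le C|f|$, so the same argument applies. For $z=\pm u$ we multiply the momentum equation by $\pm(z-k)_+$. Since $p$ is bounded, this gives
\[
Q\big((z-k)_+\big)\le Cm(k)\le Cm(k)^{2/3}\qquad\text{for }k\ge\epsilon,
\]
and Lemma \ref{L:DG} applies. In every case $z(t)\le\epsilon+C\epsilon^{-1}d(t)^{1/6}$. We let $t\to\infty$ and then $\epsilon\to0$.
\end{proof}

The volume is treated particle by particle, as in Pego's analysis \cite{Pego} of viscoelastic phase transitions.

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
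Let $\epsilon>0$. In Lemma \ref{L:stress} we first take $L$ large, and then use Lemma \ref{L:conv}. We obtain a time $t_\epsilon$ such that
\begin{equation}\label{limitODE}
|B|\le\epsilon,\qquad\big|(g(v)+B)_t-\pi(v)\big|\le\epsilon\qquad\text{for }t\ge t_\epsilon\text{ and all }x.
\end{equation}

Suppose that $\pi<0$ on an interval $[w_1,w_2]$. Choose $\epsilon$ with
\[
\epsilon<\min_{[w_1,w_2]}|\pi|,\qquad2\epsilon<g(w_2)-g(w_1).
\]
After time $t_\epsilon$, the quantity $g(v)+B$ decreases while $v\in[w_1,w_2]$. Hence no particle can pass from $w_1$ to $w_2$ after that time. In the same way, an interval on which $\pi>0$ cannot be crossed downwards at large times.

\emph{Proof of (i).} Since $p_v(1,1)<0$, we have $\pi<0$ on $(1,\infty)$. Fix $1<w_1<w_2$. By \eqref{bounds}, there is $c_1>0$ such that $\pi(v)\le-c_1$ wherever $v\ge w_1$. Take $\epsilon$ as above with $\epsilon<c_1/2$. By \eqref{limitODE} and \eqref{bounds}, every particle satisfies $v\le w_1$ at some time in $[t_\epsilon,t_\epsilon+C/c_1]$. After that it stays below $w_2$. Thus $\limsup_{t\to\infty}\sup_xv\le w_2$ for every $w_2>1$. The lower limit is treated in the same way.

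\emph{Proof of (ii).} Fix $x$. If $\liminf_{t\to\infty}v(t,x)<\limsup_{t\to\infty}v(t,x)$, then strictly between these numbers there is a closed interval on which $\pi$ does not vanish. This interval is crossed in both directions at arbitrarily large times, which is impossible. So $v(t,x)$ converges. If the limit were not a zero of $\pi$, then \eqref{limitODE} with small $\epsilon$ would make $g(v)$ unbounded, contrary to \eqref{bounds}.

\emph{Proof of (iii).} Suppose that $\pi>0$ on $[w_1,w_2]\subset(1,\infty)$. The case in which $\pi<0$ on an interval in $(0,1)$ is symmetric. Take $u_0=0$, $\theta_0=1$, and a smooth $v_0$ with $1\le v_0\le w_2$, $v_0(0)=w_2$, and $v_0=1$ outside a short interval. As this interval shrinks, $\E\to0$, while the quantities in \eqref{data} stay bounded. The constants in \eqref{bounds} and \eqref{bad} can therefore be kept fixed.

For small $\E$, Lemma \ref{L:stress} with $L=1$ gives $|B|+|R|\le C\sqrt{\E}$. Choose $\epsilon_1\in(0,\frac12]$ such that $p-\bar p\ge\epsilon_1$ for $v\in[w_1,w_2]$ and $|\theta-1|\le\epsilon_1$. Take $\E$ so small that $|R|\le\epsilon_1$. By \eqref{bad} and \eqref{bounds},
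\[
p-\bar p+R\ge-C(\epsilon_1)\D\qquad\text{whenever }v\in[w_1,w_2].
\]
If $v(\cdot,0)$ ever passed from $w_2$ to $w_1$, then \eqref{ODE} would give
\[
g(w_2)-g(w_1)\le C\sqrt{\E}+C(\epsilon_1)\E.
\]
This is false for small $\E$. Hence $v(t,0)>w_1>1$ for all $t\ge0$.\hfill$\Box$

\end{document}
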